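# Short reset words in random automata: the square-root conjecture revisited

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a uniformly random automaton with $n$ states. Its shortest reset word has been conjectured to have length $\Theta(\sqrt n)$ with high probability. We disprove this conjecture: for every $x>0$, the probability of having a reset word of length at most $x\sqrt n$ stays bounded away from zero. Our lower bound on this probability is $\exp(-(2\pi^2+o(1))/x^2)$ as $x\to0$. The main step shows that, with high probability, every set of $r$ states can be synchronized by a word of length $O(r\log(2+n/r^2))$. The proof views the automaton as a population indexed by a binary tree of words, in which distinct trajectories separate.

## 1. Introduction

We work with the following model. The set of states is $Q=\{1,\dots,n\}$ and the alphabet has $k\ge2$ letters, two of which are called $a$ and $b$. Each state $x$ and letter $c$ define a *transition* $(x,c)$, whose target is denoted by $x\cdot c$. The $kn$ targets are independent and uniform in $Q$. Words act on states, and on sets of states, from left to right. For a nonempty set $S\subset Q$, we put
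$$
\tau(S):=\inf\{|w|:\ \#(S\cdot w)=1\},\qquad R_n:=\tau(Q).
$$
Thus $R_n$, the *reset threshold*, is the length of a shortest reset word. An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

Berlinkov [2] proved that $R_n$ is finite w.h.p., and Nicaud [7] that it is $O(n\log^3n)$ w.h.p. Chapuy and Perarnau [3] proved that $n^{1/3-\varepsilon}\le R_n\le C\sqrt n\log n$ w.h.p. Martinsson [5] then showed that $R_n/\sqrt{n\log n}$ is bounded in probability.

The question we answer comes from computer experiments. Those of Kisielewicz, Kowalski and Szykuła [4] suggest that the mean reset threshold is close to $2.5\sqrt n$ when $k=2$. Szykuła's survey of open problems [10, Conjecture 16] states the conjecture that, for $k=2$, the reset threshold is $\Theta(\sqrt n)$ w.h.p. That is, there should be constants $0<c_1<c_2$ such that
$$
\mathbb P\big(c_1\sqrt n\le R_n\le c_2\sqrt n\big)\xrightarrow[n\to\infty]{}1. \tag{1}
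$$
Our first result shows that no such $c_1$ exists.

**Theorem 1.1.** *There is a function $p:(0,\infty)\to(0,1)$, with $\log p(x)\sim-2\pi^2/x^2$ as $x\to0$, such that for all $k\ge2$ and $x>0$,*
$$
\liminf_{n\to\infty}\mathbb P(R_n\le x\sqrt n)\ \ge\ 1-(1-p(x))^k\ >0 .
$$
*In particular (1) is false, and no subsequence of $R_n/\sqrt n$ converges in probability to a positive constant.*

As in [5, 7], our reset word begins with a long power of one letter. With probability bounded away from zero, a power of length $\varepsilon\sqrt n$ leaves at most $\delta\sqrt n$ states, however small $\varepsilon$ and $\delta$ are. The difficulty is to finish. Merging the remaining states with the bound for pairs from [5] costs a multiple of $\delta\sqrt n\log n$ letters. We need a bound of the form $\eta(\delta)\sqrt n$ with $\eta(\delta)\to0$, and our second result provides one.

**Theorem 1.2.** *There is an absolute constant $C_0$ such that, w.h.p., every nonempty set $S\subset Q$ satisfies*
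$$
\tau(S)\le C_0\,r\log\Big(2+\frac n{r^2}\Big),\qquad r=\#S .
$$

Our approach has parallels with Bansaye's study [1] of Kimmel's branching model, in which cells are indexed by binary words and carry parasites. Averages over cells are computed there along a uniformly random line. The descendances of distinct parasites are shown to separate. This gives a deterministic limit when the parasites are numerous, whereas the limit is random when their number stays bounded.

Here words play the role of cells and trajectories that of parasites. Theorem 1.2 combines an average along a random line with the separation of many trajectories. Theorem 1.1 reflects the other side of the dichotomy. Along the line $aaa\cdots$, preimages resemble a critical branching process, and there are only about $n/h^2$ disjoint families of height $h$. When $h$ is of order $\sqrt n$, no law of large numbers is left. We borrow the picture of words as cells from [1], but none of its statements.

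Section 2 gathers preliminary facts. In Section 3 we deduce Theorem 1.1 from Theorem 1.2. In Section 4 we reduce Theorem 1.2 to two propositions, which are proved in Section 5.

Two weaker forms of the square-root lower bound are compatible with Theorem 1.1 and are not decided here. One is that $\sqrt n/R_n$ is bounded in probability. The other concerns the mean reset threshold [10, Conjecture 17].

## 2. Preliminaries

Throughout, $n$ is large, and $c_*$ and $C$ denote positive absolute constants which may change from line to line. We set
$$
\lambda(r):=\log(2+n/r^2),\qquad J:=\lceil\log^2n\rceil .
$$

### 2.1. Results on the action of one letter

Let $K$ be the number of cyclic points of the map $x\mapsto x\cdot a$. Let $H$ be the largest number of steps that a state needs to reach a cyclic point. Then $\#(Q\cdot a^H)=K$.

Erasing the transitions which leave cyclic points produces a rooted forest on $Q$, with $K$ trees and height $H$. The map is encoded by this forest and a permutation of its roots. So, given $K=r$, the forest is uniform among rooted forests on $Q$ with $r$ trees.

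We use two classical limits. First, $\mathbb P(K>r)=\prod_{i=1}^{r}(1-i/n)$, so that
$$
\mathbb P(K\le y\sqrt n)\longrightarrow1-e^{-y^2/2}. \tag{2}
$$
Second, given $K=1$, the variable $H$ is the height of a uniform rooted labelled tree. The theorem of Rényi and Szekeres [9] states that, for $x>0$,
$$
\mathbb P(H\le x\sqrt n\mid K=1)\longrightarrow F(x):=\frac{8\sqrt2\,\pi^{5/2}}{x^3}\sum_{j\ge1}j^2e^{-2\pi^2j^2/x^2}. \tag{3}
$$
We put $F(x)=0$ for $x\le0$. To make $H$ and $K$ small simultaneously, we use Pitman's coupling of random forests [8].

**Lemma 2.1.** *For all $x,y>0$,*
$$
\liminf_{n\to\infty}\mathbb P(H\le x\sqrt n,\ K\le y\sqrt n)\ge F(x)\,(1-e^{-y^2/2}).
$$

*Proof.* Take a uniform rooted forest with $r<n$ trees. Delete one of its $n-r$ edges uniformly, and declare the detached vertex a root.

Every rooted forest with $r+1$ trees is obtained in exactly $nr$ ways. Indeed, to undo the deletion one chooses any vertex and attaches to it the root of one of the $r$ other trees. The new forest is therefore uniform.

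The deletion does not increase the height. Hence $\mathbb P(H\le h\mid K=r)$ is nondecreasing in $r$, and
$$
\mathbb P(H\le h,\ K\le r)\ge\mathbb P(H\le h\mid K=1)\,\mathbb P(K\le r).
$$
We conclude with (2) and (3). ∎

### 2.2. Properties of the exploration

Let $\xi_1,\dots,\xi_m$ be starting states. They are either fixed and distinct, or drawn uniformly and independently of each other and of the automaton. A *token* is a pair $(i,u)$, where $u$ is a word. It is located at $\xi_i\cdot u$.

We discover the automaton through successive draws. A draw is a *collision* if it returns a state already seen, starting states included. The token $(i,\varnothing)$ is *alive* unless the draw of $\xi_i$ was a collision.

To *extend* a word $u$ by a letter $c$, we draw the target of $(\xi_i\cdot u,c)$ for each living token $(i,u)$ in turn. The token $(i,uc)$ is alive if this draw is not a collision. Descendants of dead tokens are dead and cause no draw. Each word is extended by each letter at most once, and the choice of extensions may depend on the past.

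**Lemma 2.2.**

1. *Living tokens occupy distinct states. Given the past, each draw is uniform in $Q$.*
2. *A collision at $(i,u)$ kills only the tokens $(i,uv)$, where $v$ is any word.*
3. *Consider a stage with at most $N$ draws, during which at most $V$ states have been seen. Its number $Y$ of collisions is stochastically dominated by $\mathrm{Bin}(N,V/n)$, and*
$$
\mathbb P(Y\ge2NV/n+z)\le e^{-z}\qquad(z>0). \tag{4}
$$

*Proof.* A token is alive only if it discovered its state. The transitions leaving a state are thus queried by a single token, each at most once. This gives 1, and 2 holds by construction.

Each draw in 3 is a collision with conditional probability at most $V/n$. Hence $\mathbb E(e^Y)\le\exp((e-1)NV/n)$, and Markov's inequality gives (4). ∎

## 3. Probability of fast synchronization

We assume Theorem 1.2 in this section. Put $\varphi(y):=y\log(2+y^{-2})$. This function tends to $0$ at $0$. It is increasing, since its derivative is $\log(2+u)-2u/(2+u)$ with $u=y^{-2}$, and the minimum of this expression is $\log4-1>0$.

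*Proof of Theorem 1.1.* Let $(H_c,K_c)$ be the variables of Section 2.1 for the letter $c$. These $k$ pairs are independent. We may read $c^{H_c}$ and then synchronize the $K_c$ remaining states. So, on the event of Theorem 1.2,
$$
R_n\le\min_c\Big\{H_c+C_0\sqrt n\,\varphi\big(K_c/\sqrt n\big)\Big\}. \tag{5}
$$
That event concerns all sets of states at once, so it does not matter that the cyclic points depend on the automaton.

Fix $x,y>0$. The right-hand side of (5) is at most $x\sqrt n$ as soon as one letter satisfies
$$
K_c\le y\sqrt n\quad\text{and}\quad H_c\le(x-C_0\varphi(y))\sqrt n .
$$
Lemma 2.1 and independence give the announced inequality with
$$
p(x):=\sup_{0<y\le1}\ (1-e^{-y^2/2})\,F\big(x-C_0\varphi(y)\big).
$$
We have $p(x)>0$, because $F$ is positive on $(0,\infty)$ and $\varphi(0+)=0$.

Finally, (3) gives $\log F(x)\sim-2\pi^2/x^2$ as $x\to0$. We have $p\le F$, and the choice $y=x^2$, for which $\varphi(y)=o(x)$, gives the matching lower bound on $\log p(x)$. ∎

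**Remark.** The event used above is rare: $F(1)$ is about $5\cdot10^{-7}$. This is consistent with its absence from samples of moderate size.

The bound improves with the number of letters. Taking $x=(1+\varepsilon)\pi\sqrt{2/\log k}$, we get, for every $\varepsilon>0$,
$$
\lim_{k\to\infty}\ \liminf_{n\to\infty}\ \mathbb P\Big(R_n\le(1+\varepsilon)\pi\sqrt{2n/\log k}\Big)=1 .
$$
Inequality (5) and Lemma 2.1 also show that $R_n/\sqrt n$ is bounded in probability.

## 4. Synchronization of a set with a given number of states

Additional letters can only decrease $\tau$, so from now on the alphabet is $\{a,b\}$. We distinguish two cases according to the size of the set. The proofs of both propositions are in Section 5.

### 4.1. Case of large sets

A large set contains many pairs. By choosing which ones to merge, and merging $J$ of them with one word, we pay only $O(\lambda(r))$ letters for each.

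**Proposition 4.1.** *W.h.p., for every $S\subset Q$ whose size $r$ satisfies $200n^{2/5}\le r\le\sqrt n$, there is a word $w$ such that*
$$
|w|\le CJ\lambda(r),\qquad\#(S\cdot w)\le r-J .
$$

### 4.2. Case of small sets

When $r<200n^{2/5}$, we have $\lambda(r)\ge c_*\log n$, and it is enough to merge pairs one at a time.

**Proposition 4.2.** *W.h.p., $\tau(\{x,y\})\le C\log n$ for all $x,y\in Q$.*

This statement is due to Martinsson [5, Theorem 1.3], with the bound $3\log_2n$. For completeness, we derive it from our lemmas, following the outline of his argument.

### 4.3. Proof of Theorem 1.2

Work on the events of the two propositions. We claim that every set of size $r\ge2$ can be mapped onto a set of some size $r'<r$ by a word of length at most
$$
C\sum_{i=r'+1}^{r}\lambda(i).
$$
For $r<200n^{2/5}$, this follows from Proposition 4.2. For $200n^{2/5}\le r\le\sqrt n$, it follows from Proposition 4.1, since $\lambda$ is decreasing. For $r>\sqrt n$, apply Proposition 4.1 to a subset of size $\lfloor\sqrt n\rfloor$ and use $\lambda\ge\log2$.

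We iterate the claim until one state is left. Since $\lambda(i)\le\lambda(r)+2\log(r/i)$ for $i\le r$, we obtain
$$
\tau(S)\le C\sum_{i=1}^r\lambda(i)\le C\big(r\lambda(r)+2r\big)\le C_0\,r\lambda(r).
$$
∎

**Remark.** The order of this bound is optimal for $2\le r\le n^{1/3-\varepsilon}$, by the counting argument used for $R_n$ in [3, 5].

Indeed, fix $r$ states and a word of length $L=\lfloor\varepsilon(r-1)\log_2n\rfloor$, and reveal the $r$ trajectories entirely. If they merge, at least $r-1$ of the at most $rL$ revealed transitions hit a state already seen. This has probability at most
$$
\binom{rL}{r-1}\Big(\frac{r(L+1)}n\Big)^{r-1}\le n^{-2\varepsilon(r-1)},
$$
and there are at most $n^{\varepsilon(r-1)}$ words of length $L$.

## 5. Proofs of the propositions

### 5.1. Preliminaries

Put
$$
B:=Q\cdot b,\qquad\Lambda:=Q\setminus B .
$$
The transitions $(x,a)$ with $x\in\Lambda$ are called *hidden*. All other transitions are *visible*. Let $\mathcal F$ be the $\sigma$-field generated by the map $b$ and by the restriction of $a$ to $B$. Since $a$ and $b$ are independent,
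$$
\text{given }\mathcal F,\text{ the targets of the hidden transitions are independent and uniform.} \tag{6}
$$

We call the words $b$ and $ab$ *blocks*, and we denote by $\mathbb G_i$ the set of the $2^i$ concatenations of $i$ blocks. These sets are the generations of a binary tree.

Let $W\in\mathbb G_i$. When $W$ or $Wa$ is read from a state of $B$, every letter $a$ is read from a state of $B$. Therefore
$$
\text{the actions of }W\text{ and }Wa\text{ on }B,\text{ and of }bW\text{ and }bWa\text{ on }Q,\text{ are }\mathcal F\text{-measurable.} \tag{7}
$$
So a positive fraction of the transitions is never used by this tree of words.

The plan is as follows. A random line of the tree brings a positive fraction of any set into $\Lambda$ (Section 5.2). One more letter $a$ turns these states into independent uniform states. Such states can be merged quickly through visible transitions (Section 5.3).

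### 5.2. Spreading along a random line

Let $t$ be the integer such that $n/1000<2^t\le n/500$. A set $X$ of one or two states is *spreading* if there is a family $\mathcal W\subset\mathbb G_t$, with $\#\mathcal W\ge2^t/40$, such that the states
$$
x\cdot Wa\qquad(x\in X,\ W\in\mathcal W)
$$
are pairwise distinct and belong to $\Lambda$. For $X\subset B$, this property is $\mathcal F$-measurable by (7).

**Lemma 5.1.** *W.h.p., every singleton is spreading and at most $n^{9/10}$ pairs are not spreading.*

*Proof.* By Markov's inequality, it is enough to prove that a fixed $X$ fails to be spreading with probability $O(n^{-6/5})$.

Explore from $X$ the generations $\mathbb G_1,\dots,\mathbb G_t$ in turn. Then extend every word of $\mathbb G_t$ by $a$. Let $Y_i$ be the number of collisions in generation $i$, and $Y'$ the number of collisions in the last stage.

Call $W\in\mathbb G_t$ *intact* if all the tokens of $Wa$ are alive. By Lemma 2.2, the proportion of words that are not intact is at most
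$$
\sum_{i=1}^t2^{-i}Y_i+2^{-t}Y'. \tag{8}
$$
Generation $i$ uses at most $3\cdot2^i$ draws, and at most $6\cdot2^i$ states have been seen by its end. The last stage uses at most $2\cdot2^t$ draws, with at most $8\cdot2^t$ states seen.

The generations with $2^i\le n^{1/5}$ involve $O(n^{1/5})$ draws in total. Each is a collision with conditional probability $O(n^{-4/5})$. So, except with probability $O(n^{-6/5})$, these generations contain at most one collision and contribute at most $1/2$ to (8).

To the remaining stages we apply (4) with $z=J$. Except with probability $(t+1)e^{-J}$, they contribute at most
$$
\sum_{i\le t}\frac{36\cdot2^i}n+\frac{32\cdot2^t}n+O(Jn^{-1/5})\le\frac{104}{500}+o(1)\le\frac14 .
$$
Hence at least $2^t/4$ words are intact, with probability $1-O(n^{-6/5})$.

Condition on such an exploration. The states $x\cdot Wa$, for $x\in X$ and $W$ intact, are distinct. They were new when they were drawn, and no $b$-transition was drawn afterwards. So no revealed $b$-transition points to them.

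The unrevealed $b$-transitions are independent and uniform. An intact word therefore satisfies $X\cdot Wa\subset\Lambda$ with conditional probability at least $(1-2/n)^n\ge1/8$. The number of such words has mean at least $2^t/32$, and changing one $b$-transition changes it by at most $1$. By the bounded differences inequality [6], it is at least $2^t/40$, except with probability $e^{-c_*n}$. ∎

### 5.3. Separation of the trajectories

We now start from independent uniform states. Most of their tokens stay alive, so the different words of a generation offer independent chances of merging.

**Lemma 5.2.** *Let $m,s,j$ be integers such that*
$$
m\ge n^{2/5},\qquad s\ge0,\qquad2^sm\le n^{2/3},\qquad1\le j\le J .
$$
*Let $\xi_1,\dots,\xi_m$ be independent uniform states, independent of the automaton. Except with probability*
$$
\big(4e^{-2^sm^2/(16n)}\big)^j+e^{-n^{1/3}},
$$
*there is a word $W\in\mathbb G_{2j(s+1)}$ such that $\#(\{\xi_1,\dots,\xi_m\}\cdot bW)\le m-j$.*

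*Proof.* Draw the $\xi_i$, extend the empty word by $b$, and take $u=b$ as the current word. Then perform $2j$ rounds, each made of three operations.

1. Explore all the words $uv$ with $v\in\mathbb G_s$.
2. Extend each of these words by $b$. The round is *successful* if, for some $v$, two living tokens of $uv$ draw the same target.
3. Replace $u$ by $uvb$, using such a $v$ if there is one, and a fixed $v\in\mathbb G_s$ otherwise.

At the end, $u=bW$ with $W\in\mathbb G_{2j(s+1)}$. Living tokens occupy distinct states, so each successful round decreases $\#(\{\xi_1,\dots,\xi_m\}\cdot u)$ by at least one. It remains to show that at least $j$ rounds are successful.

The total number of draws is at most
$$
N:=2m+2j\cdot4\cdot2^sm\le10Jn^{2/3}.
$$
For large $n$, we have $2N^2/n+n^{1/3}\le m/2$. So (4) shows that there are at most $m/2$ collisions in total, except with probability $e^{-n^{1/3}}$.

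Call a round *regular* if at most $m/2$ collisions have occurred before its operation 2. A collision kills at most one token of any given word. In a regular round, each of the $2^s$ words $uv$ thus has at least $m/2$ living tokens.

The draws of operation 2 are independent and uniform given the past. The conditional probability that a regular round fails is therefore at most
$$
\Big(\prod_{i=1}^{\lceil m/2\rceil-1}\big(1-\tfrac in\big)\Big)^{2^s}\le f:=e^{-2^sm^2/(16n)} .
$$
By successive conditioning, $j$ prescribed rounds are all regular and all fail with probability at most $f^j$. There are at most $4^j$ ways to choose these rounds, which completes the proof. ∎

### 5.4. Proof of Proposition 4.1

**Step 1. Conditioning on the visible transitions.** For $n^{2/5}\le m\le\sqrt n$, let $s(m)$ be the least integer such that $2^{s(m)}m^2\ge64n$. Then
$$
2^{s(m)}m\le128n^{3/5}\le n^{2/3},\qquad s(m)+1\le C\lambda(m).
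$$
Call an $m$-tuple of states *good* if it satisfies the conclusion of Lemma 5.2 with $s=s(m)$ and $j=J$. By (7), the set of good tuples is $\mathcal F$-measurable.

Let $q_m$ be the proportion of $m$-tuples that are not good. Lemma 5.2 gives
$$
\mathbb E(q_m)\le(4e^{-4})^J+e^{-n^{1/3}}\le2e^{-2J}.
$$
By Markov's inequality and Lemma 5.1, the following two properties hold w.h.p.:

- $q_m\le e^{-J}$ for all $n^{2/5}\le m\le\sqrt n$;
- every singleton contained in $B$ is spreading.

Both are $\mathcal F$-measurable. We condition on $\mathcal F$ and assume that they hold.

**Step 2. Construction of disjoint trials.** Fix $S$ of size $r$, with $200n^{2/5}\le r\le\sqrt n$, and put $m:=\lfloor r/100\rfloor$. If some word $bWa$ with $W\in\mathbb G_t$ decreases the size of $S$ by at least $J$, then $S$ has the required property. Suppose that no such word exists. By (7), this alternative is $\mathcal F$-measurable.

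Let $U\subset\Lambda$ satisfy $\#U\le2^t/80$, and choose $W$ uniformly in $\mathbb G_t$. For each $x\in S$, the singleton $\{x\cdot b\}$ is spreading. Hence $x\cdot bWa\in\Lambda\setminus U$ for at least a proportion $1/80$ of the choices of $W$.

By averaging, some $W$ sends at least $r/80$ elements of $S$ into $\Lambda\setminus U$. Since $bWa$ decreases the size of $S$ by less than $J$, these elements occupy at least $r/80-J\ge m$ distinct states.

We repeat this construction, taking for $U$ the union of the sets already chosen. With
$$
T:=\lfloor2^t/(80m)\rfloor\ge c_*\sqrt n,
$$
we obtain words $W_1,\dots,W_T\in\mathbb G_t$ and pairwise disjoint sets
$$
D_i\subset\Lambda\cap(S\cdot bW_ia),\qquad\#D_i=m .
$$
Using a fixed rule for all choices, these objects are $\mathcal F$-measurable.

**Step 3. Drawing the hidden transitions.** List each $D_i$ in increasing order. By (6) and disjointness, the tuples
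$$
(x\cdot a)_{x\in D_i},\qquad1\le i\le T,
$$
are independent and uniform given $\mathcal F$. The conditional probability that none of them is good is at most
$$
e^{-JT}\le\exp\big(-c_*\sqrt n\log^2n\big). \tag{9}
$$
Suppose that the $i$th tuple is good, and let $bW'$ be a word witnessing this. Then $abW'$ maps $D_i$ onto at most $m-J$ states. The word $w:=bW_ia\,abW'$ therefore satisfies $\#(S\cdot w)\le r-J$. Its length is at most
$$
2t+4+4J(s(m)+1)\le CJ\lambda(r).
$$
There are at most $(n+1)^{\sqrt n}$ sets $S$ to consider. The bound (9) is small enough for a union bound over all of them. ∎

### 5.5. Proof of Proposition 4.2

Put $m:=\lceil n^{2/5}\rceil$ and $s:=\lfloor\frac14\log_2n\rfloor$. Let $\mathcal P\subset Q^2$ be the set of ordered pairs which are merged by some word $bW$ with $W\in\mathbb G_{2(s+1)}$. This set is symmetric and $\mathcal F$-measurable.

We apply Lemma 5.2 with $j=1$, noting that $2^sm^2/n\to\infty$. By Markov's inequality, w.h.p. at least half of all $m$-tuples have two coordinates forming a pair of $\mathcal P$. A union bound over the pairs of coordinates then gives
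$$
\frac{\#\mathcal P}{n^2}\ge\frac1{m^2}\ge\frac12\,n^{-4/5}. \tag{10}
$$

Condition on $\mathcal F$, assuming (10). Let $\{x,y\}\subset B$ be a spreading pair, with an $\mathcal F$-measurable family $\mathcal W$. By (6), the ordered pairs
$$
(x\cdot Waa,\ y\cdot Waa),\qquad W\in\mathcal W,
$$
are independent and uniform in $Q^2$. Since $\#\mathcal W\ge c_*n$, the probability that they all avoid $\mathcal P$ is at most $\exp(-c_*n^{1/5})$. So, w.h.p., every spreading pair contained in $B$ is merged by a word of length $O(\log n)$.

Finally, work also on the event of Lemma 5.1, and let $x,y$ be arbitrary. As $\{x\cdot b\}$ is spreading, the state $x\cdot bW$ takes at least $2^t/40$ values when $W$ ranges over $\mathbb G_t$. Either one of the words $bW$ merges $x$ and $y$, or the sets $\{x\cdot bW,\ y\cdot bW\}$ form at least $2^t/80>n^{9/10}$ distinct pairs contained in $B$. In the second case one of these pairs is spreading. In both cases $\tau(\{x,y\})=O(\log n)$. ∎
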